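\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Moments of isotropic measures: small exponents and real spaces without maximal simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17, 42C15; Secondary 46B20, 05C50}
\keywords{isotropic measure, equiangular lines, operator convex function, projection constant, projective code}

\begin{document}

\begin{abstract}
Glazyrin proved that for $1\le q\le 2$ the $q$-th moment of an isotropic measure is bounded by the value that a maximal projective simplex would give. We prove this bound for all $0<q\le 2$, as a special case of an inequality for operator convex potentials. For $1\le q<2$ we improve the bound by a polynomially small amount in every real dimension $d$ without a maximal simplex. When $\sqrt{d+2}$ stays away from the odd integers, the relative improvement has order at least $1/(d\log d)$, which for $d=4^j$ is optimal up to the logarithm. New bounds for maximal projection constants and for energies of projective codes follow.
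\end{abstract}

\maketitle

\section{Introduction}

How far apart can one place $N$ lines in $K^n$, where $K=\R$, $\mathbb{C}$ or $\mathbb{H}$? This packing problem for projective codes was studied systematically by Conway, Hardin, and Sloane \cite{CHS}. Many sharp results on it, and on the related problems of energy minimization, come from the linear programming method \cite{DGS,Yud}. They include the universal optimality theorem of Cohn and Kumar \cite{CK}.

For small $d=N-n$, Bukh and Cox \cite{BC} reduced the packing problem to a problem about measures in $K^d$. A Borel probability measure $\mu$ on $K^d$ is \textit{isotropic} if $\E_{x\sim\mu}\,xx^*=\frac1d I_d$. Its \textit{$q$-th moment} is
$$m_q(\mu)=\E_{x,y\sim\mu}|\ip xy|^q .$$
Throughout, $d\ge2$ and
$$M=d+\frac{d^2-d}{2}\dim_\R K,\qquad \beta=\Big(d+\frac{2}{\dim_\R K}\Big)^{-1/2},\qquad B_q=\beta^q+\frac{1-\beta^q}{M}.$$
Extending the case $q=1$ from \cite{BC} and settling a conjecture made there, Glazyrin \cite[Theorem 4]{Gla} proved that
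\begin{equation}\label{eq:gla}
m_q(\mu)\le B_q\qquad\text{for } 1\le q\le 2 .
\end{equation}
For $q<2$, equality holds only for the uniform distribution over a \textit{maximal simplex}, that is, a set of $M$ equiangular lines.

The case $q=1$ has an older history. The maximal absolute projection constant $\lambda(d)$ of $d$-dimensional real normed spaces equals $d\sup m_1(\mu)$, where the supremum is over finitely supported isotropic measures in $\R^d$. The inequality
\begin{equation}\label{eq:ktj}
\lambda(d)\le dB_1=\frac{d+\sqrt{d+2}}{1+\sqrt{d+2}}
\end{equation}
was stated by K\"onig and Tomczak-Jaegermann \cite{KT} and proved by Der\k{e}gowska and Lewandowska \cite{DL}; see \cite{Kob} for an account.

Inequality \eqref{eq:gla} leaves two questions. The first is the range of $q$. The maximization problem is nontrivial for all $0<q<2$, but the treatment of the lengths of vectors in \cite{Gla} requires $q\ge1$. The second is what happens when there is no maximal simplex. Over $\mathbb{C}$ maximal simplices exist for all $d$ according to Zauner's conjecture, a proof of which was recently announced (see the account in \cite{VO}; we do not use it). Over $\R$ they are known only for $d=2,3,7,23$, and for $d\geq4$ they can exist only if $d+2$ is an odd square. Kumar, Mohar, Mojallal, and Pragada \cite{KMMP} showed that the supremum defining $\lambda(d)$ is attained, so \eqref{eq:ktj} is strict in the absence of a maximal simplex. The only quantitative improvement we know of is due to Sivashankar, Tang, and Wakhare \cite[Theorem 4.6]{STW}: if $d\ge4$ is even and $d+2$ is not a square, then
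\begin{equation}\label{eq:stw}
\lambda(d)\le dB_1-\frac{d}{2(2d)^{4d+8}} .
\end{equation}

We answer the first question completely and the second in part.

\begin{enumerate}
\item Inequality \eqref{eq:gla} holds for all $0<q\le2$ and all $K$, with the same case of equality (Corollary \ref{cor:moments}). More generally, maximal simplices minimize $\E f(|\ip xy|^2)$ over isotropic measures for every operator convex $f$ (Theorem \ref{thm:convex}). This fails for general completely monotonic $f$ (Proposition \ref{prop:range}).

\item Let $K=\R$ and $1\le q<2$. In every dimension without a maximal simplex, we lower the bound \eqref{eq:gla} by an explicit amount that is polynomial in $1/d$ (Theorem \ref{thm:real}(a)).

\item If $\delta$ is the distance from $\sqrt{d+2}$ to the nearest odd integer, the relative improvement has order at least $\delta^2\log(2/\delta)/(d\log d)$ (Theorem \ref{thm:real}(b)). For $d=4^j$ it has order at most $1/d$ (Proposition \ref{prop:mub}).

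\item In particular, for $d\geq 4$ and an absolute constant $c>0$,
$$\lambda(d)\le \frac{d+\sqrt{d+2}}{1+\sqrt{d+2}}-\frac{c\,\delta^2\log(2/\delta)}{\sqrt d\,\log d}$$
(Corollary \ref{cor:proj}). For comparison, the right side of \eqref{eq:ktj} is $\sqrt d-1/\sqrt d+O(1/d)$. The lower bounds of \cite{BC,Gla} for real projective codes improve accordingly (Corollary \ref{cor:codes}).
\end{enumerate}

Section \ref{sect:prelim} fixes notation and collects standard facts. Section \ref{sect:moments} treats operator convex potentials, and Section \ref{sect:real} treats real spaces. The applications are in Section \ref{sect:appl}, and Section \ref{sect:disc} lists what remains open. One technical lemma is proved in Appendix \ref{app:stab}.

\section{Maximal simplices and isotropic measures}\label{sect:prelim}

The Hermitian $d\times d$ matrices over $K$ form a real space of dimension $M$ with the inner product $\operatorname{Re}\tr(AB)$. For $x,y\in K^d$ write
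$$L=L(x)=|x|^2,\qquad Z=Z(x,y)=|\ip xy|^2,\qquad \Pi_0(x)=xx^*-\frac{L(x)}{d}I_d .$$
The matrices $\Pi_0(x)$ lie in the $(M-1)$-dimensional space of traceless matrices, and
$$\ip{\Pi_0(x)}{\Pi_0(y)}=Z(x,y)-\frac{L(x)L(y)}{d}.$$
It is convenient to put
$$a=\frac{d\dim_\R K}{2}\ge1,\qquad b=\beta^2,\qquad \kappa=\frac1d-b=\frac{1}{d(a+1)} .$$
Then $M=d+(d-1)a$ and $2\le d\le 2a$, so
\begin{equation}\label{eq:param}
b=a\kappa,\qquad M\kappa=1-b,\qquad (M-1)\kappa=1-\frac1d,\qquad a+2\le M\le 2a^2+a .
\end{equation}
If $x,y$ are independent with an isotropic distribution, then
\begin{equation}\label{eq:iso}
\E\,\Pi_0=0,\qquad \E L=1,\qquad \E_y Z(x,y)=\frac{L(x)}{d},\qquad \E Z=b+\kappa .
\end{equation}

There are at most $M$ equiangular lines in $K^d$. If there are $M$, their unit representatives satisfy $|\ip{u_i}{u_j}|=\beta$ for $i\ne j$ and $\sum u_iu_i^*=\frac Md I_d$ (see \cite{LS} and \cite[Sections 2--3]{Gla}). By the \textit{uniform distribution over a maximal simplex} we mean any measure on unit vectors giving mass $1/M$ to each of its lines. For such a measure, $Z$ is distributed as the variable $Z_*$ with
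$$\Prob(Z_*=1)=\frac1M,\qquad \Prob(Z_*=b)=1-\frac1M .$$
Whether or not a maximal simplex exists, $\E Z_*=b+\kappa$, $\E(Z_*-b)^2=M\kappa^2$, and $\E Z_*^{q/2}=B_q$.

Neumann's theorem \cite{LS} says that if more than $2d$ lines in $\R^d$ have common angle $\arccos\alpha$, then $1/\alpha$ is an odd integer. So for $d\ge4$ a real maximal simplex can exist only if $\sqrt{d+2}$ is an odd integer.

The following rank argument underlies the bound of Bukh and Cox.

\begin{lem}\label{lem:rank}
For any probability measure $\nu$ on the unit sphere of $K^d$, $\E_{x,y\sim\nu}(Z-b)^2\ge M\kappa^2$.
\end{lem}

\begin{proof}
The kernel $Z-b=\ip{\Pi_0(x)}{\Pi_0(y)}+\kappa$ defines a positive semidefinite operator on $L^2(\nu)$ of rank at most $M$ and trace $1-b=M\kappa$. The squares of its eigenvalues therefore sum to at least $M\kappa^2$.
\end{proof}

Finally, for $-1<r<2$ and $z>0$ (also for $z=0$ if $r>0$),
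\begin{equation}\label{eq:power}
z^r=b^r+rb^{r-1}(z-b)-\psi_r(z)(z-b)^2,\qquad \psi_r(z)=\frac{\sin\pi r}{\pi}\int_0^\infty\frac{s^r\,ds}{(b+s)^2(z+s)} .
\end{equation}
For $0<r<1$ this follows from $z^r=\frac{\sin \pi r}{\pi}\int_0^\infty(1-\frac{s}{z+s})s^{r-1}ds$ by expanding $1/(z+s)$ at $z=b$. The general case follows by analytic continuation in $r$.

\section{Moments of isotropic measures}\label{sect:moments}

The proofs in \cite{BC,DL,Gla} use homogeneity to separate the lengths of the vectors from their directions. Here we keep the lengths inside the kernel $Z-b$. This kernel is then no longer positive semidefinite, and Lemma \ref{lem:rank} needs a substitute.

\subsection{A weighted rank inequality}

\begin{lem}\label{lem:weighted}
Let $\mu$ be isotropic in $K^d$, let $0<\sigma<1$, and put $w(x)=\sqrt{(1-\sigma)L(x)^2+\sigma}$. Then
$$\E_{x,y\sim\mu}\frac{(Z-b)^2}{w(x)w(y)}\ge M\kappa^2 .$$
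Equality is possible only if $L=1$ almost surely.
\end{lem}

\begin{proof}
Consider the finite quantities
$$\omega=\E w,\qquad \tau=\frac1\omega,\qquad A=\E\frac{L^2}{w},\qquad Y=\E\frac{L(L-1)}{w},\qquad W=\E\frac{(L-1)^2}{w},$$
and note that $\E\frac1w=A-2Y+W$. We first show that
\begin{equation}\label{eq:scalar}
1\le\omega\le1+\sigma(1-\sigma)W,\qquad Y\ge\frac{\sigma}{2}W,\qquad A\ge\omega-\sigma(1-\sigma)W .
\end{equation}
Put $g=(1-\sigma)L+\sigma$. Then $\E g=1$ and $w^2=g^2+\sigma(1-\sigma)(L-1)^2$. Hence $g\le w\le g+\sigma(1-\sigma)(L-1)^2/w$, which gives the first claim. Since $\E(L-1)=0$ and $L^2-w^2=\sigma(L^2-1)$,
$$Y=\E\,(L-1)\Big(\frac Lw-1\Big)=\sigma\,\E\,\frac{(L-1)^2}{w}\cdot\frac{L+1}{L+w}.$$
The second claim follows because $L+w\le 2(L+1)$. The third follows from the second and from $\omega=(1-\sigma)A+\sigma\E\frac1w=A+\sigma(W-2Y)$.

Now work in the real Hilbert space $L^2(\mu/w)$, which contains the functions $1$, $L$, and $w$. Let $T$ be the integral operator with kernel $Z-b$. The left side of the lemma is $\|T\|^2$, the square of the Hilbert--Schmidt norm. We have
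$$T=T_0+\frac1d\,L\otimes L-b\,1\otimes1,$$
where $T_0$ has kernel $\ip{\Pi_0(x)}{\Pi_0(y)}$. The operator $T_0$ is positive semidefinite, has rank at most $M-1$, and has trace $(M-1)\kappa A$. By \eqref{eq:iso}, $T_0w=0$ and
$$Tw=\frac Ld-b=\kappa\big(L+a(L-1)\big).$$
Therefore $\|w\|^2=\omega$, $\ip{Tw}{w}=\kappa$, and $\|Tw\|^2=\kappa^2(A+2aY+a^2W)$. Let $P$ be the orthogonal projection onto $w^\perp$. Splitting $T$ into blocks along $w$ and $w^\perp$ gives
\begin{equation}\label{eq:blocks}
\|T\|^2=2\tau\kappa^2(A+2aY+a^2W)-\tau^2\kappa^2+\|PTP\|^2 .
\end{equation}

Let $Q$ be the orthogonal projection onto the range of $T_0$, which lies in $w^\perp$. Since $\ip 1w=1$, we have $\|Q1\|^2\le\|P1\|^2=A-2Y+W-\tau$. Thus
$$\tr(QT)\ge\tr T_0-b\|Q1\|^2\ge\kappa\big[(M-1)A-a(A-2Y+W-\tau)\big].$$
Expanding $\|PTP-\kappa\tau Q\|^2\ge0$ gives $\|PTP\|^2\ge2\kappa\tau\tr(QT)-(M-1)\kappa^2\tau^2$. Substituting in \eqref{eq:blocks}, we get
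$$\kappa^{-2}\|T\|^2\ge2\tau\big[(M-a)A+4aY+a(a-1)W\big]-(M-2a)\tau^2 .$$
By \eqref{eq:scalar} and $0<M-a\le2a^2$, the bracket is at least
$$(M-a)\omega+aW\big[(a-1)\big(1-2\sigma(1-\sigma)\big)+2\sigma^2\big]\ge(M-a)\omega+aW\Big[\frac{a-1}{2}+2\sigma^2\Big].$$
Consequently,
$$\kappa^{-2}\|T\|^2\ge M+\tau W\big[a(a-1)+4a\sigma^2\big]+(M-2a)(1-\tau^2).$$
By \eqref{eq:param}, $M-2a\ge2-a\ge-a(a-1)$. By \eqref{eq:scalar}, $0\le1-\tau^2\le2\tau(\omega-1)\le\tau W/2$. So $\kappa^{-2}\|T\|^2\ge M+4a\sigma^2\tau W$, which proves both statements.
\end{proof}

\subsection{Operator convex potentials}

We consider the functions
\begin{equation}\label{eq:class}
f(z)=c_0+c_1z+\int_{[0,1]}\frac{(z-b)^2}{(1-\sigma)z+\sigma}\,d\rho(\sigma),
\end{equation}
where $c_0,c_1\in\R$ and $\rho$ is a finite nonnegative measure. The value $f(0)=+\infty$ is allowed. These are exactly the operator convex functions on $(0,\infty)$ (see \cite{LR}), but we use only the formula \eqref{eq:class}.

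\begin{theorem}\label{thm:convex}
For every $f$ of the form \eqref{eq:class} and every isotropic measure $\mu$ in $K^d$,
$$\E_{x,y\sim\mu}f\big(|\ip xy|^2\big)\ge\Big(1-\frac1M\Big)f(\beta^2)+\frac1Mf(1).$$
If $\rho((0,1))>0$, equality holds if and only if $\mu$ is the uniform distribution over a maximal simplex.
\end{theorem}

\begin{proof}
The right side is $\E f(Z_*)$, and $\E Z=\E Z_*$. So it suffices to show that for each $\sigma\in[0,1]$,
\begin{equation}\label{eq:sigma}
\E\frac{(Z-b)^2}{(1-\sigma)Z+\sigma}\ge M\kappa^2,
\end{equation}
since $M\kappa^2$ is the value of the left side for $Z_*$. For $0<\sigma<1$, two applications of the Cauchy--Schwarz inequality give
$$(1-\sigma)Z+\sigma\le(1-\sigma)L(x)L(y)+\sigma\le w(x)w(y),$$
and \eqref{eq:sigma} follows from Lemma \ref{lem:weighted}. For $\sigma\in\{0,1\}$, either the expectation is infinite or \eqref{eq:sigma} follows by dominated convergence.

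Suppose that equality holds and $\rho((0,1))>0$. Then \eqref{eq:sigma} is an equality for some $\sigma\in(0,1)$. By Lemma \ref{lem:weighted}, $L=w=1$ almost surely, and then $Z\in\{b,1\}$ almost surely. Thus $\mu$ is supported on at most $M$ equiangular lines. If their masses are $p_i$, then $b+\kappa=\E Z=b+(1-b)\sum p_i^2$, so $\sum p_i^2=1/M$. This forces $M$ lines of equal mass. The converse is clear.
\end{proof}

\begin{corollary}\label{cor:moments}
For every isotropic measure $\mu$ in $K^d$,
\begin{align*}
m_q(\mu)&\le B_q&&\text{for }0<q\le2,\\
m_q(\mu)&\ge B_q&&\text{for }-2\le q<0\text{ and }2\le q\le4,\\
\E\log|\ip xy|&\le\Big(1-\frac1M\Big)\log\beta .
\end{align*}
Except possibly when $q\in\{-2,2,4\}$, equality holds only for the uniform distribution over a maximal simplex.
\end{corollary}

\begin{proof}
Substitute $\sigma=s/(1+s)$ in \eqref{eq:power}. This shows that $-z^r$ for $0<r<1$, and $z^r$ for $r\in(-1,0)\cup(1,2)$, have the form \eqref{eq:class} with $\rho((0,1))>0$. Differentiating \eqref{eq:power} at $r=0$ shows the same for $-\log z$. The functions $1/z$ and $z^2$ correspond to point masses at $\sigma=0$ and $\sigma=1$, and $m_2(\mu)=1/d=B_2$.
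\end{proof}

The new cases are $q<1$ and the logarithm. The case $2<q\le4$ also follows by homogeneity from the linear programming bound for measures on the sphere \cite{BGMPV}.

\subsection{Limits of the range}

For $q>2$ the moments are unbounded above, as one sees by placing a small atom far from the origin. So the first line of Corollary \ref{cor:moments} covers every positive exponent for which there is an upper bound. The second line cannot be extended indefinitely either.

\begin{proposition}\label{prop:range}
The inequality $m_q(\mu)\ge B_q$ fails in every $K^d$ when $q>4$. It fails in $\R^2$ when $q\le-7$.
\end{proposition}

\begin{proof}
For the rotation-invariant measure on the unit sphere, $\E Z^2=\kappa(1+a/d)=\E Z_*^2$, so $\E(Z-b)^2=M\kappa^2$. For $r=q/2>2$, write $z^r=b^r+rb^{r-1}(z-b)+\chi(z)(z-b)^2$. The function $\chi$ is strictly increasing, so $m_q<b^r+rb^{r-1}\kappa+\chi(1)M\kappa^2=B_q$.

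In $\R^2$, give mass $\frac15$ to $(\sqrt2,0)$ and mass $\frac25$ to each of $(-\sqrt{1/8},\pm\sqrt{5/8})$. This measure is isotropic, and its distinct atoms have inner product $-\frac12$. For $n\ge7$,
$$2^{-n}m_{-n}=\frac{16}{25}+\frac8{25}\Big(\frac23\Big)^n+\frac{4^{-n}}{25}<0.66<\frac23<2^{-n}B_{-n}.\qedhere$$
\end{proof}

Since $z^{-7/2}$ is completely monotonic, the analogue of universal optimality \cite{CK} is false for isotropic measures.

\section{Real spaces without maximal simplices}\label{sect:real}

In this section $K=\R$ and $d\ge4$. We write $\theta=1/\beta=\sqrt{d+2}$ and let $\delta\in[0,1]$ be the distance from $\theta$ to the nearest odd integer. The expression $\delta^2\log(2/\delta)$ is read as $0$ when $\delta=0$.

\begin{theorem}\label{thm:real}
Let $1\le q<2$ and let $\mu$ be an isotropic measure in $\R^d$, $d\ge4$.
\begin{enumerate}[(a)]
\item If there is no maximal simplex in $\R^d$, then
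$$m_q(\mu)\le B_q-10^{-6}\sin\Big(\frac{\pi q}2\Big)\frac{\beta^q}{d^{18}} .$$
\item There is an absolute constant $c>0$ such that
$$m_q(\mu)\le B_q-c\,\sin\Big(\frac{\pi q}2\Big)\frac{\beta^q\,\delta^2\log(2/\delta)}{d\log d}.$$
\end{enumerate}
\end{theorem}

The first step is to show that a nearly extremal measure is nearly equiangular. For this we keep the error term in the interpolation argument of \cite{Gla}. For $q=1$ this error term is also the starting point of \cite{STW}. Call two unit vectors \textit{close} if $\ip uv^2>\frac12$, and \textit{far} otherwise.

\begin{lem}\label{lem:stab}
Let $1\le q<2$, let $\mu$ be isotropic in $\R^d$, $d\geq4$, and suppose that
$$\varepsilon:=\frac{40\pi\,(B_q-m_q(\mu))}{\beta^q\sin(\pi q/2)}\le1 .$$
Then there is a probability measure $\nu$ on $\mathbb{S}^{d-1}$ such that, for independent $u,v\sim\nu$,
$$\Prob(u,v\text{ are close})\le\frac1M+6\varepsilon,\qquad \E\Big[\big(\theta|\ip uv|-1\big)^2\,\mathbf 1_{u,v\text{ are far}}\Big]\le2\varepsilon .$$
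\end{lem}

The proof is in Appendix \ref{app:stab}. Theorem \ref{thm:real} amounts to two lower bounds on $\varepsilon$. Both are immediate if $\varepsilon>1$, so we assume $\varepsilon\le1$ and fix the measure $\nu$.

A \textit{Seidel matrix} is a symmetric matrix with zero diagonal and entries $\pm1$ elsewhere. Given unit vectors $u_1,\dots,u_k\in\R^d$, let $G=(\theta\ip{u_i}{u_j})$, and let $S$ be the Seidel matrix of the signs of the $\ip{u_i}{u_j}$, with zero counted as positive. Then $G$ has rank at most $d$, the matrix $S+\theta I-G$ has zero diagonal, and
\begin{equation}\label{eq:seidel}
\big|(S+\theta I-G)_{ij}\big|=\big|\theta|\ip{u_i}{u_j}|-1\big|\qquad(i\ne j).
\end{equation}

\subsection{Recovering a maximal simplex}

\begin{proof}[Proof of Theorem \ref{thm:real}(a)]
Put $\Lambda=M\theta/d=\theta(d+1)/2>6$ and $\eta=(9M\Lambda)^{-2}$. We show that a maximal simplex exists if $\varepsilon\le\eta^2/(8M^2)$.

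Call a pair $u,v$ \textit{good} if $\big|\theta|\ip uv|-1\big|\le\eta$. By Lemma \ref{lem:stab} and Markov's inequality, a random pair fails to be good with probability at most
$$\frac1M+6\varepsilon+\frac{2\varepsilon}{\eta^2}\le\frac1M+\frac1{M^2}<\frac1{M-1}.$$
So for large $n$, some sample of $n$ points has more than $(1-\frac1{M-1})\frac{n^2}2$ good pairs. By Tur\'an's theorem it contains $M$ vectors all of whose pairs are good. Form $G$ and $S$ for these vectors.

We have $\tr G=M\theta=d\Lambda$. Since $M\theta^2+M(M-1)=d\Lambda^2$,
$$\tr G^2\le M\theta^2+M(M-1)(1+\eta)^2\le d\Lambda^2+3M^2\eta .$$
Thus the $d$ largest eigenvalues $y_i$ of $G$ satisfy $\sum(y_i-\Lambda)^2\le3M^2\eta$, and the other eigenvalues are zero. By \eqref{eq:seidel}, $S+\theta I-G$ has operator norm at most $M\eta$. Also $M\sqrt{3\eta}+M\eta\le3M\sqrt\eta=1/(3\Lambda)$. By Weyl's inequality, $d$ eigenvalues of $S+\theta I$ lie within $1/(3\Lambda)$ of $\Lambda$, and the others lie within $1/(3\Lambda)$ of $0$.

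It follows that $(S+\theta I)(S+\theta I-\Lambda I)$ has operator norm less than $\frac12$. Its off-diagonal entries are $(S^2)_{ij}-(\Lambda-2\theta)S_{ij}$. Hence the integers $S_{ij}(S^2)_{ij}$, $i\ne j$, are all at distance less than $\frac12$ from $\Lambda-2\theta$, and so they have a common value $h$. Then $S^2=(M-1)I+hS$, so $S$ has at most two distinct eigenvalues. Its $M-d$ smallest eigenvalues must therefore coincide. Their common value is $-\theta'$, where $\theta'\ge\theta-1/(3\Lambda)>1$. Now $I+S/\theta'$ is positive semidefinite of rank $d$, so it is the Gram matrix of unit representatives of a maximal simplex.

For $d\ge4$ we have $M\le\frac58d^2$ and $\Lambda^2\le\frac35d^3$. So if there is no maximal simplex, then
$$\varepsilon>\frac1{8\cdot9^4M^6\Lambda^4}>\frac1{1200\,d^{18}} .$$
Since $40\pi\cdot1200<10^6$, this proves (a).
\end{proof}

\subsection{Seidel matrices near matrices of low rank}

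Part (a) loses a large power of $d$ because it recovers all $M$ lines. For part (b) we sample only $O(d\log d)$ vectors and apply a robust form of Neumann's theorem. Its proof rests on the familiar fact that the nonzero eigenvalues of an integer matrix have a product of absolute value at least $1$.

\begin{lem}\label{lem:neumann}
Suppose that $\delta>0$, and put $\ell=\log\frac4{3\delta}$. Let $k$ be an integer with
$$k\ge4(d+1),\qquad k\ell\ge3(d+1)\log(2k).$$
Then for every $k\times k$ Seidel matrix $S$ and every real symmetric $G$ of rank at most $d$, the Frobenius norm satisfies
$$\|S+\theta I-G\|_F^2>\frac{\delta^2k}{16}.$$
\end{lem}

\begin{proof}
Assume the contrary. Let $J$ be the all-ones matrix. The matrix $A=(J-I-S)/2$ is symmetric with entries $0$ and $1$. Put $\vartheta=(\theta-1)/2$ and let $n$ be an integer nearest to $\vartheta$, so that $|\vartheta-n|=\delta/2$ and $0\le n\le k$. Order the eigenvalues $\alpha_i$ of $A$ so that the numbers $\xi_i=|\alpha_i-\vartheta|$ are nonincreasing. We have
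$$A-\vartheta I=\tfrac12(J-G)-\tfrac12(S+\theta I-G),$$
and $J-G$ has rank at most $d+1$. By the Eckart--Young theorem,
$$\sum_{i>d+1}\xi_i^2\le\frac{\delta^2k}{64}.$$
So at most $k/4$ indices $i>d+1$ have $\xi_i>\delta/4$. The eigenvalues of $A-nI$ now fall into three groups.
\begin{itemize}
\item At least $k-(d+1)-k/4\ge k/2$ indices $i>d+1$ have $\xi_i\le\delta/4$. For them, $0<|\alpha_i-n|\le3\delta/4=e^{-\ell}$.
\item For the other $i>d+1$, we have $|\alpha_i-n|\le\frac12+\xi_i\le\exp(\xi_i^2)$.
\item For $i\le d+1$, we have $|\alpha_i-n|\le2k$.
\end{itemize}
The product of the nonzero eigenvalues of $A-nI$ is, up to sign, a nonzero coefficient of its characteristic polynomial. It is therefore a nonzero integer. The bounds in the last two groups are at least $1$, so omitting zero eigenvalues does no harm, and
$$0\le-\frac{k\ell}2+\frac k{64}+(d+1)\log(2k)\le k\Big(\frac1{64}-\frac\ell6\Big).$$
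This is false because $\ell\ge\log\frac43>\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(b)]
If $\delta=0$, the claim is \eqref{eq:gla}. Let $\delta>0$. By Neumann's theorem there is no maximal simplex, so part (a) handles any bounded range of $d$. We may thus assume that $d$ exceeds a large absolute constant.

If $m$ is the odd integer nearest to $\theta$, then
\begin{equation}\label{eq:delta}
\delta=\frac{|d+2-m^2|}{\theta+m}\ge\frac1{2\theta+1}.
\end{equation}
Hence $\log\frac43\le\ell\le\log d$. Put $k=\lceil7d\log d/\ell\rceil$. For large $d$,
$$7d\le k\le\frac{8d\log d}{\ell}\le\frac M8 .$$
In particular $\log(2k)\le2\log d$, and $k$ satisfies the hypotheses of Lemma \ref{lem:neumann}.

Suppose that $\varepsilon<\delta^2/(256k)$. Sample $2k$ independent vectors from $\nu$. Let $X_1$ be the number of unordered close pairs, and let $X_2$ be the sum of $(\theta|\ip{u_i}{u_j}|-1)^2$ over the ordered far pairs. By Lemma \ref{lem:stab},
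$$\E X_1\le2k^2\Big(\frac1M+6\varepsilon\Big)<\frac k2,\qquad \E X_2\le8k^2\varepsilon<\frac{\delta^2k}{32}.$$
By Markov's inequality, some sample has $X_1\le k$ and $X_2\le\delta^2k/16$. Delete one vector from each close pair, and keep $k$ of the remaining vectors. By \eqref{eq:seidel}, they satisfy $\|S+\theta I-G\|_F^2\le\delta^2k/16$. This contradicts Lemma \ref{lem:neumann}. Therefore
$$\varepsilon\ge\frac{\delta^2}{256k}\ge\frac{\delta^2\ell}{2048\,d\log d}.$$
Since $\ell\ge\frac25\log(2/\delta)$, the proof is complete.
\end{proof}

\subsection{Sharpness}

For $d=4^j$ we have $\delta=1-O(d^{-1/2})$, and $\sin(\pi q/2)\ge2-q$ for $1\le q\le2$. So in these dimensions Theorem \ref{thm:real}(b) lowers $B_q$ by at least a constant times $(2-q)\beta^q/(d\log d)$. A well-known configuration shows that only the logarithm could be removed.

\begin{proposition}\label{prop:mub}
For $d=4^j$ there is an isotropic measure $\mu$ in $\R^d$ with finite support such that, for $1\le q<2$,
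$$m_q(\mu)=B_q-\beta^q\Big(\frac{2-q}{d}+O(d^{-2})\Big).$$
\end{proposition}

\begin{proof}
For $d=4^j$ there are $d/2+1$ orthonormal bases of $\R^d$ such that vectors from different bases have inner product $\pm d^{-1/2}$ \cite{CCKS}. The uniform distribution over their union is isotropic, and
$$m_q(\mu)=\frac2{d(d+2)}+\frac d{d+2}\,d^{-q/2}=\frac1M+O(d^{-3})+\beta^q\Big(\frac d{d+2}\Big)^{1-q/2}.$$
It remains to compare this with $B_q=\frac1M+\beta^q(1+O(d^{-2}))$.
\end{proof}

\section{Projection constants and projective codes}\label{sect:appl}

By a formula of Chalmers and Lewicki \cite{CL} (see also \cite[Theorem 1]{FS}), $\lambda(d)$ is the supremum of $\sum_{i,j}t_it_j|\ip{v_i}{v_j}|$ over finite families of vectors $v_i\in\R^d$ and numbers $t_i>0$ with $\sum v_iv_i^*=I_d$ and $\sum t_i^2=1$. The measure with mass $t_i^2$ at $v_i/(t_i\sqrt d)$ is isotropic, and the sum equals $d$ times its first moment. Every finitely supported isotropic measure arises in this way. Since $d\beta\ge\frac45\sqrt d$ for $d\geq4$, the case $q=1$ of Section \ref{sect:real} gives the following.

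\begin{corollary}\label{cor:proj}
Let $d\ge4$ and $\Gamma(d)=\frac{d+\sqrt{d+2}}{1+\sqrt{d+2}}-\lambda(d)$. Then, with absolute constants $c>0$:
\begin{enumerate}[(a)]
\item $\Gamma(d)=0$ if $\R^d$ contains a maximal simplex, and $\Gamma(d)\ge10^{-6}d^{-18}$ otherwise;
\item $\Gamma(d)\ge\dfrac{c\,\delta^2\log(2/\delta)}{\sqrt d\log d}$, and in particular $\Gamma(d)\ge c\,d^{-3/2}$ unless $d+2$ is an odd square;
\item $\dfrac{c}{\sqrt d\log d}\le\Gamma(d)\le\dfrac{1+o(1)}{\sqrt d}$ for $d=4^j$.
\end{enumerate}
\end{corollary}

The second statement in (b) uses \eqref{eq:delta} and the fact that $\delta^2\log(2/\delta)$ increases on $(0,1]$. Part (a) is stronger than \eqref{eq:stw} in every dimension where \eqref{eq:stw} applies. It also covers $d=47$ and $d=79$, where $d+2$ is an odd square but there is no maximal simplex \cite{BMV}. By \cite{STW}, the $(d+1)$-st largest adjacency eigenvalue of a graph on $n>d$ vertices is at most $\frac{\lambda(d)}{2d}n-1$, so Corollary \ref{cor:proj} improves the general bound for this eigenvalue as well.

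We now return to projective codes. The duality of Bukh and Cox, in the form of \cite[Corollary 5]{Gla}, says the following. Let $A$ be a real $N\times N$ matrix of rank $N-d$ with unit diagonal, and let $1/p+1/q=1$. Then there is an isotropic measure $\mu$ in $\R^d$ with $(\sum_{i\ne j}|A_{ij}|^p)^{1/p}\ge N(N^2m_q(\mu)-N)^{-1/q}$. Combined with Theorem \ref{thm:real}, it improves \cite[Theorem 8]{Gla} for every corank $d\geq4$ without a maximal simplex.

\begin{corollary}\label{cor:codes}
Let $A$ be as above, with $d\ge4$ and $2<p\le\infty$. Let $g$ be the quantity subtracted from $B_q$ in either part of Theorem \ref{thm:real} that applies. Then
$$\Big(\sum_{i\ne j}|A_{ij}|^p\Big)^{1/p}\ge\frac N{\big(N^2(B_q-g)-N\big)^{1/q}} .$$
\end{corollary}

\section{Discussion}\label{sect:disc}

We close with the questions that our arguments do not settle.

\begin{enumerate}
\item Can the factor $\log d$ be removed from Theorem \ref{thm:real}(b)? We were unable to do this. The factor comes from the $d+1$ large eigenvalues in Lemma \ref{lem:neumann}, each of which contributes $\log(2k)$. A positive answer would show that $\Gamma(4^j)$ has order exactly $2^{-j}$.

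\item We do not determine the maximal moment in any real dimension without a maximal simplex. For $q=1$ and $d=5$, a conjectured value is given in \cite{DFFL}.

\item Theorem \ref{thm:real} is proved only for $1\le q<2$. The restriction $q\geq1$ enters through Lemma \ref{lem:stab}, and we expect a similar statement for $0<q<1$.

\item For which $q<-2$ does $m_q(\mu)\ge B_q$ hold in a given space $K^d$? The counterexample in Proposition \ref{prop:range} concerns only the real plane.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BMV} E. Bannai, A. Munemasa, and B. Venkov, \emph{The nonexistence of certain tight spherical designs}, Algebra i Analiz \textbf{16} (2004), no. 4, 1--23.

\bibitem{BGMPV} D. Bilyk, A. Glazyrin, R. Matzke, J. Park, and O. Vlasiuk, \emph{Optimal measures for $p$-frame energies on spheres}, Rev. Mat. Iberoam. \textbf{38} (2022), 1129--1160.

\bibitem{BC} B. Bukh and C. Cox, \emph{Nearly orthogonal vectors and small antipodal spherical codes}, Israel J. Math. \textbf{238} (2020), 359--388.

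\bibitem{CCKS} A. R. Calderbank, P. J. Cameron, W. M. Kantor, and J. J. Seidel, \emph{$\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets}, Proc. London Math. Soc. \textbf{75} (1997), 436--480.

\bibitem{CL} B. L. Chalmers and G. Lewicki, \emph{Three-dimensional subspace of $l_\infty^{(5)}$ with maximal projection constant}, J. Funct. Anal. \textbf{257} (2009), 553--592.

\bibitem{CK} H. Cohn and A. Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{CHS} J. H. Conway, R. H. Hardin, and N. J. A. Sloane, \emph{Packing lines, planes, etc.: packings in Grassmannian spaces}, Experiment. Math. \textbf{5} (1996), 139--159.

\bibitem{DGS} P. Delsarte, J. M. Goethals, and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{DFFL} B. Der\k{e}gowska, M. Fickus, S. Foucart, and B. Lewandowska, \emph{On the value of the fifth maximal projection constant}, arXiv:2206.01596.

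\bibitem{DL} B. Der\k{e}gowska and B. Lewandowska, \emph{A simple proof of the Gr\"unbaum conjecture}, J. Funct. Anal. \textbf{285} (2023), 109950.

\bibitem{FS} S. Foucart and L. Skrzypek, \emph{On maximal relative projection constants}, J. Math. Anal. Appl. \textbf{447} (2017), 309--328.

\bibitem{Gla} A. Glazyrin, \emph{Moments of isotropic measures and optimal projective codes}, arXiv:1904.11159.

\bibitem{Kob} T. Kobos, \emph{Spaces with the maximal projection constant revisited}, arXiv:2505.24526.

\bibitem{KT} H. K\"onig and N. Tomczak-Jaegermann, \emph{Norms of minimal projections}, J. Funct. Anal. \textbf{119} (1994), 253--280.

\bibitem{KMMP} H. Kumar, B. Mohar, S. A. Mojallal, and S. Pragada, \emph{Stability of maximal relative projection constants}, arXiv:2609.03200.

\bibitem{LS} P. W. H. Lemmens and J. J. Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

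\bibitem{LR} A. Lesniewski and M. B. Ruskai, \emph{Monotone Riemannian metrics and relative entropy on noncommutative probability spaces}, J. Math. Phys. \textbf{40} (1999), 5702--5724.

\bibitem{STW} V. Sivashankar, Q. Tang, and T. Wakhare, \emph{Graph eigenvalues and projection constants}, arXiv:2608.02429.

\bibitem{VO} I. Van Loo and F. Oggier, \emph{Real fiducial vectors only exist in dimensions $d\equiv3\pmod 4$}, arXiv:2610.13168.

\bibitem{Yud} V. A. Yudin, \emph{Minimum potential energy of a point system of charges}, Diskret. Mat. \textbf{4} (1992), no. 2, 115--121.

\end{thebibliography}

\appendix

\section{Nearly extremal measures are nearly equiangular}\label{app:stab}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Put $r=q/2\in[\frac12,1)$, $\psi=\psi_r$, $\Delta=B_q-m_q(\mu)$, and $\gamma=\frac{\sin\pi r}{10\pi}$. Then $4\Delta=\gamma b^r\varepsilon$, and $b=\frac1{d+2}\le\frac16$. Let $\nu_0$ be the image of the measure $|x|^q\,d\mu(x)$ on $\R^d\setminus\{0\}$ under $x\mapsto x/|x|$. Its mass is $n=\E L^r\le1$. For unit vectors $u,v$ write $t=|\ip uv|$ and $z=t^2$, so that $m_q(\mu)=\iint z^r\,d\nu_0\,d\nu_0$.

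By Jensen's inequality in $y$ and \eqref{eq:iso}, $m_q(\mu)\le nd^{-r}$. Since $\varepsilon\le1$, we also have $m_q(\mu)\ge\frac34b^r$. Hence $n\ge\frac34(db)^r\ge\frac12$. We take $\nu=\nu_0/n$.

\smallskip
\textit{Step 1: the main inequality.} With expectations restricted to $x,y\ne0$, the inequality of arithmetic and geometric means and \eqref{eq:iso} give
$$\iint z\,d\nu_0\,d\nu_0=\E\,\big(L(x)L(y)\big)^{r-1}Z\le\E\,L(x)^{2r-2}Z=\frac1d\,\E L^{2r-1}\le\frac1d .$$
The last step uses $0\le2r-1\le1$. Applying \eqref{eq:power} to $Z_*$ gives
$$B_q=(1-r)b^r+\frac{rb^{r-1}}d-\psi(1)M\kappa^2 .$$
Integrating \eqref{eq:power} against $\nu_0\times\nu_0$, we therefore get
\begin{equation}\label{eq:main0}
\iint\psi(z)(z-b)^2\,d\nu_0\,d\nu_0\le\Delta+\psi(1)M\kappa^2-(1-r)b^r(1-n^2).
\end{equation}
We claim that $\psi(1)M\kappa^2\le(1-r)b^r$. By \eqref{eq:power} at $z=1$, the left side is $\big((1-r)b^r+rb^{r-1}-1\big)/M$. So the claim is equivalent to
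$$r-b^{1-r}\le(1-r)\,b(M-1)=(1-r)\frac{d-1}2 .$$
This holds because $b^{1-r}\ge1-(1-r)\log(d+2)$ and $\log(d+2)\le\frac{d+1}2$. The right side of \eqref{eq:main0} is thus at most $\Delta+\psi(1)M\kappa^2n^2$. Dividing by $n^2\ge\frac14$, we obtain
\begin{equation}\label{eq:main}
\E_{u,v\sim\nu}\,\psi(z)(z-b)^2\le\psi(1)M\kappa^2+\gamma b^r\varepsilon .
\end{equation}

\smallskip
\textit{Step 2: estimates for $\psi$.} Restrict the integral in \eqref{eq:power} to $0\le s\le b$, and use $4(r+1)(1+b)\le10$. This gives $\psi(1)\ge\gamma b^{r-1}$ and, for $0\le z\le1$,
$$\psi(z)-\psi(1)=\frac{\sin\pi r}{\pi}\int_0^\infty\frac{(1-z)\,s^r\,ds}{(b+s)^2(z+s)(1+s)}\ge\gamma b^{r-1}\,\frac{1-z}{z+b}.$$
Also $(z-b)^2/(z+b)\ge(t-\beta)^2=b(\theta t-1)^2$. Subtracting $\psi(1)$ times the inequality of Lemma \ref{lem:rank} from \eqref{eq:main} gives the first of the following inequalities. The second follows from \eqref{eq:main} and $\psi(z)\ge\psi(1)\geq\gamma b^{r-1}$:
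\begin{equation}\label{eq:two}
\E\,(1-z)(\theta t-1)^2\le\varepsilon,\qquad \E\,(z-b)^2\le M\kappa^2+b\varepsilon .
\end{equation}

\smallskip
\textit{Step 3: far and close pairs.} For far pairs $1-z\ge\frac12$, so the second assertion of the lemma follows from \eqref{eq:two}. For close pairs $(\theta t-1)^2\ge(\sqrt3-1)^2>\frac12$, so \eqref{eq:two} gives $\E[(1-z)\mathbf 1_{\text{close}}]\le2\varepsilon$. Since $(z-b)^2\ge(1-b)^2-2(1-z)$,
$$(1-b)^2\,\Prob(u,v\text{ are close})\le\E(z-b)^2+4\varepsilon\le\frac{(1-b)^2}M+(4+b)\varepsilon .$$
Finally, $(4+b)/(1-b)^2\le6$ for $b\le\frac16$, which proves the first assertion.
\end{proof}

\end{document}
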